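\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp regularity for obstacle problems]{Sharp regularity for obstacle problems with generalized Orlicz growth}
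\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of single and double obstacle problems with generalized Orlicz growth are shown to inherit $C^{0,\beta}$-, Lipschitz, $C^1$- and $C^{1,\beta}$-regularity from the obstacles, within the limits set by the integrand. Counterexamples show that our Dini condition and our exponents are sharp. For $p$-Laplace type operators, $C^1$-obstacles and coefficients of Dini mean oscillation in the $L^1$-sense give $C^1$-solutions.
\end{abstract}

\maketitle

\section{Introduction}

A membrane stretched over an obstacle takes the shape of the obstacle wherever the two touch, so in general it cannot be the smoother of the two. For the Dirichlet energy it is not rougher either, all the way up to $C^{1,1}$; see \cite{CK}. We ask how far this remains true for
\begin{equation}\label{eq:min}
\min\bigg\{\int_\Omega\phi(x,|\nabla u|)\,dx:\ \psi_1\le u\le\psi_2\bigg\},
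\end{equation}
where $\phi$ has generalized Orlicz growth. Typical examples are $t^{p(x)}$ and $t^p+a(x)t^q$. The single obstacle problem is the case $\psi_2\equiv\infty$.

In the absence of obstacles, H\"ast\"o and Ok \cite{HO1,HO2} introduced the continuity condition (wVA1). It yields $C^{0,\alpha}$-regularity for all $\alpha<1$, and $C^{1,\alpha}$-regularity for some $\alpha>0$ if its modulus $\omega$ decays like a power. For standard growth, Baroni, Kuusi and Mingione \cite{BKM} obtained $C^1$-minimizers when the square root of the modulus of the integrand is Dini, and observed that this condition appears to be optimal. For linear equations, Dong and Kim \cite{DK} showed that Dini mean oscillation of the coefficients in $L^1$ gives $C^1$-solutions. H\"ast\"o, Lee and Ok \cite{HLO} proved a counterpart for generalized Orlicz growth, with the oscillation measured in $L^s$ for some $s>2$.

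For nonlinear obstacle problems, H\"older continuity of $u$ and $\nabla u$ goes back to \cite{MZ,Cho}. Our starting point is the theorem of Karppinen and Lee \cite{KL}: with one obstacle of class $C^{1,\beta}$, both conclusions of \cite{HO1} persist, the second with an unspecified exponent. More precise results are known for $p$-growth. Andersson, Lindgren and Shahgholian \cite{ALS} found the optimal growth at contact points for the $p$-Laplacian. Giova, Grimaldi and Torricelli \cite{GGT} recently proved that a Lipschitz obstacle gives a Lipschitz minimizer for autonomous integrands. Continuity of $\nabla u$ was proved by Ok \cite{Ok} under a Dini condition on the gradient of the obstacle, and by S.~Lee and Ok \cite{LO} under Dini mean oscillation conditions on this gradient and, in $L^s$ with $s>2$, on the coefficients. For potential estimates with two obstacles and Orlicz growth, see \cite{XZM}.

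Our first result, Theorem~\ref{thm:main}, covers the whole scale under the structural assumptions of \cite{KL}. Lipschitz obstacles already give $u\in C^{0,\alpha}$ for all $\alpha<1$. If $\sqrt\omega$ is Dini, they give a Lipschitz solution, and $C^1$-obstacles give a $C^1$-solution, with no condition on the modulus of $\nabla\psi_i$. If $\omega(r)\lesssim r^\delta$ and $\psi_i\in C^{1,\beta}$, then $\nabla u$ is H\"older continuous with exponent $\min\{\beta,\frac\delta2,\frac\delta q\}$, as long as this is below the exponent of the frozen equations; here $q$ is the upper growth exponent. Theorem~\ref{thm:sharp} shows that these statements are sharp. In particular, it confirms the optimality suggested in \cite{BKM}.

Theorem~\ref{thm:mean} treats variational inequalities without radial structure under mean oscillation conditions. We reach the exponent $s=2$ in general. If the vector field is $C^{1,1}$ in the gradient variable away from the origin, as in the model cases, we reach the exponent $s=1$ of Dong and Kim. To our knowledge this is new even for $\dv(a(x)|\nabla u|^{p-2}\nabla u)=0$ without obstacles. We do not treat the right-hand sides allowed in \cite{LO}, nor the integrands of \cite{GGT} that are elliptic only at infinity.

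In \cite{KL,LO} the obstacle is moved to the right-hand side of an equation, and the Dini condition on its gradient arises there. Here it enters only through the comparison principle. We also freeze the coefficients inside an auxiliary double obstacle problem. Its solution is Lipschitz up to the boundary, so no Calder\'on--Zygmund theory is needed. Several ingredients are borrowed: Harnack's inequality at contact points (see \cite{ALS,ChK}), distance functions as obstacles together with the classical translation argument (cf.\ \cite{BS}), and the separation of degenerate and nondegenerate scales from \cite{KM,HLO}.

\section{Preliminaries and main results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain. We write $B_r=B_r(x)$ for an open ball and $\fint$ for an integral average.

\subsection*{Generalized $\Phi$-functions}
Throughout, $\phi:\Omega\times[0,\infty)\to[0,\infty)$ is measurable in $x$ and $C^1$ in $t$, with $\phi(x,0)=0$. Its derivative $\phi'=\partial_t\phi$ satisfies (A0), (Inc)$_{p-1}$ and (Dec)$_{q-1}$ for some $L\ge1$ and $1<p\le q$, that is,
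\begin{equation}\label{eq:H}
\frac1L\le\phi'(x,1)\le L,\quad \frac{\phi'(x,t)}{t^{p-1}}\text{ is non-decreasing},\quad\frac{\phi'(x,t)}{t^{q-1}}\text{ is non-increasing in }t.
\end{equation}
Hence $p\phi\le t\phi'\le q\phi$. Let $\phi^+_B(t)$ and $\phi^-_B(t)$ be the supremum and infimum of $\phi(\cdot,t)$ over $B$. The following conditions are imposed on all sufficiently small balls $B=B_r\Subset\Omega$.
\begin{itemize}
\item[(A1)] $\phi_B^+(t)\le L\phi_B^-(t)$ whenever $\phi_B^-(t)\in[1,|B|^{-1}]$.
\item[(wVA1)] For each $\epsilon\in(0,1)$ there is a continuous non-decreasing $\omega=\omega_\epsilon:[0,\infty)\to[0,1]$ with $\omega(0)=0$ such that
\[
\phi_B^+(t)\le(1+\omega(r))\phi_B^-(t)+\omega(r)\quad\text{whenever }\phi_B^-(t)\in[\omega(r),|B|^{\epsilon-1}].
\]
\item[(VA1)] The same holds with $\epsilon=0$.
\end{itemize}
We always assume \eqref{eq:H} and (A1). In \cite{HO1,KL}, (A1) is a consequence of (wVA1). We list it separately so that the smallness of the balls in (wVA1) may depend on $\epsilon$.

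Put $\hat p:=\min\{2,p\}$, $\hat q:=\max\{2,q\}$ and
\[
G_a(x,t):=\frac{\phi(x,a+t)}{(a+t)^2}\,t^2,\qquad a,t\ge0 .
\]
This is a version of the shifted function of \cite{DE}, and $\hat p\,G_a\le t\,\partial_tG_a\le\hat q\,G_a$. We consider Carath\'eodory fields $A:\Omega\times\R^n\to\R^n$ with $A(x,0)=0$ and
\begin{equation}\label{eq:S}
\begin{aligned}
(A(x,\xi)-A(x,\xi'))\cdot(\xi-\xi')&\ge\Lambda^{-1}G_{|\xi|}(x,|\xi-\xi'|),\\
|A(x,\xi)-A(x,\xi')|\,|\xi-\xi'|&\le\Lambda\, G_{|\xi|}(x,|\xi-\xi'|).
\end{aligned}
\end{equation}
The field $\partial\phi(x,\xi):=\phi'(x,|\xi|)\xi/|\xi|$ satisfies \eqref{eq:S}, because $t\phi''$ is comparable to $\phi'$ a.e.; see \cite[Lemma~3]{DE} and \cite[Proposition~3.8]{HO1}. Unless stated otherwise, the constants in $\lesssim$ and $\approx$ are \emph{structural}: they depend only on $n,p,q,L,\Lambda$.

\subsection*{Generalized Orlicz space}
The space $W^{1,\phi}(U)$ consists of those $f\in W^{1,1}(U)$ for which $\phi(\cdot,|f|)$ and $\phi(\cdot,|\nabla f|)$ are integrable. For a ball $B\Subset\Omega$ we put $W_0^{1,\phi}(B):=W^{1,\phi}(B)\cap W^{1,1}_0(B)$. This space is reflexive and supports a Poincar\'e inequality; see \cite{HH}.

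\subsection*{Main results}
Each obstacle $\psi_i$ is either continuous and real-valued, or identically $(-1)^i\infty$. Assumptions on the obstacles concern only the finite ones, which need not be Sobolev functions.

\begin{defn}
A function $u\in W^{1,\phi}(B)$ with $\psi_1\le u\le\psi_2$ is a \emph{solution in the ball $B$} if
\[
\int_BA(x,\nabla u)\cdot\nabla(w-u)\,dx\ge0\quad\text{for all }w\in u+W_0^{1,\phi}(B)\text{ with }\psi_1\le w\le\psi_2 .
\]
A \emph{local solution} in an open set is a solution in every compactly contained ball. A local solution without obstacles is called \emph{$A$-harmonic}.
\end{defn}

For $A=\partial\phi$, local solutions are the local minimizers of \eqref{eq:min}. A solution with given boundary values exists whenever there is a competitor \cite[Chapter~III]{KS}.

By a \emph{frozen field} we mean $\bar A=A(y,\cdot)$ with $y\in\Omega$, and then we write $\bar\phi=\phi(y,\cdot)$. Let $\alpha_0\in(0,1]$ be any exponent such that
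\begin{equation}\label{eq:alpha0}
r^{\alpha_0}[\nabla h]_{C^{0,\alpha_0}(B_{r/2})}\le \frac cr\fint_{B_r}|h-\ell|\,dx
\end{equation}
for all frozen fields $\bar A$, all $\bar A$-harmonic $h$ in $B_r$ and all affine $\ell$. We count $\alpha_0$ and $c$ as structural. Proposition~\ref{prop:auto} shows that such an exponent exists. For the $p$-Laplacian it can be any exponent in the usual interior $C^{1,\alpha}$-estimate.

\begin{thm}\label{thm:main}
Let $\phi$ satisfy {\rm(wVA1)} and let $u$ be a local minimizer of \eqref{eq:min}.
\begin{itemize}
\item[(i)] If $\psi_i\in C^{0,\beta}_\loc(\Omega)$ with $0<\beta<1$, then $u\in C^{0,\alpha}_\loc(\Omega)$ for all $\alpha<\beta$. If $\beta>1-\frac nq$ or {\rm(VA1)} holds, then $u\in C^{0,\beta}_\loc(\Omega)$.
\item[(ii)] Let $\int_0^1\sqrt{\omega_\epsilon(r)}\,\frac{dr}r<\infty$ for some $\epsilon\in(0,1)$. If $\psi_i\in C^{0,1}_\loc(\Omega)$, then $u\in C^{0,1}_\loc(\Omega)$. If $\psi_i\in C^1(\Omega)$, then $u\in C^1(\Omega)$.
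\item[(iii)] Let $\omega_\epsilon(r)\le Cr^\delta$ for some $\epsilon\in(0,1)$ and $\delta>0$, and let $\psi_i\in C^{1,\beta}_\loc(\Omega)$ with $0<\beta\le1$. Put $\beta_*:=\min\{\beta,\frac\delta2,\frac\delta q\}$. Then
\[
u\in C^{1,\alpha}_\loc(\Omega)\quad\text{whenever }\alpha\le\beta_*\text{ and }\alpha<\alpha_0 .
\]
Moreover, $\sup_{B_r(z)}|u-\psi_i|\le Cr^{1+\beta_*}$ if $u(z)=\psi_i(z)$, locally uniformly in $z$. If $\phi$ is independent of $x$, we may take $\beta_*=\beta$ and $\alpha=\min\{\beta,\alpha_0\}$.
\end{itemize}
\end{thm}

The regularity of the obstacle cannot be exceeded: take $\phi=t^2$ and $u=\psi_1=-|x|^s$, $0<s<2$. The next theorem deals with the restrictions involving $\omega$ and $q$. Its first two examples are locally bounded, so they also solve problems with constant obstacles.

\begin{thm}\label{thm:sharp}
In {\rm(i)} and {\rm(ii)}, let $n\ge2$ and $1<p<q$ be arbitrary.
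\begin{itemize}
\item[(i)] Let $\omega\le1$ be a concave modulus of continuity with $\int_0^1\sqrt{\omega(r)}\,\frac{dr}r=\infty$. Some $\phi$ satisfying {\rm(VA1)} with modulus $\omega$ has an unconstrained local minimizer that is not locally Lipschitz.
\item[(ii)] Let $0<\delta\le1$ and $\alpha>\min\{\frac\delta2,\frac\delta q\}$. Some $\phi$ satisfying {\rm(VA1)} with $\omega(r)\le Cr^\delta$ has an unconstrained local minimizer outside $C^{1,\alpha}_\loc$.
\item[(iii)] For $n=2$ there are $q>2$, a function $\phi$ satisfying {\rm(wVA1)}, and two obstacles in $C^{0,\beta}$ with $\beta=1-\frac nq$, such that \eqref{eq:min} has a local minimizer outside $C^{0,\beta}_\loc$.
\end{itemize}
\end{thm}

For general fields we use a variant of the conditions in \cite{HO2,HLO}. Given $\epsilon\in[0,1)$, call $t\ge0$ \emph{admissible for $B$} if $\phi^-_B(2t)\le|B|^{\epsilon-1}$. For $x,y\in B$ and $s\in\{1,2\}$ put
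\[
\mu_B(x,y):=\sup_{|\xi|\text{ admissible}}\frac{|\xi|\,|A(x,\xi)-A(y,\xi)|}{\phi(x,|\xi|)+1},\qquad
\varrho_{s,\epsilon}(r):=\sup_{B_r\Subset\Omega}\bigg(\fint_{B_r}\fint_{B_r}\mu_{B_r}^s\bigg)^{\frac1s}.
\]
In small balls, (A0) and (A1) give $\phi(x,t)+1\approx\phi(y,t)+1$ for admissible $t$, and so $\mu_B\lesssim1$. In one case we also assume that $A(x,\cdot)$ is differentiable off the origin, with
\begin{equation}\label{eq:C11}
|A(x,\xi+\xi')-A(x,\xi)-D_\xi A(x,\xi)\xi'|\le\Lambda\frac{\phi(x,|\xi|)}{|\xi|^3}|\xi'|^2\quad\text{for }|\xi'|\le\tfrac12|\xi| .
\end{equation}

\begin{thm}\label{thm:mean}
Let $A$ satisfy \eqref{eq:S}, let $\lim_{r\to0}\varrho_{1,\epsilon}(r)=0$ for every $\epsilon\in(0,1)$, and let $u$ be a local solution in $\Omega$.
\begin{itemize}
\item[(i)] Theorem~\ref{thm:main}{\rm(i)} holds, with $\lim_{r\to0}\varrho_{1,0}(r)=0$ in place of {\rm(VA1)}.
\item[(ii)] Let $\int_0\varrho_{s,\epsilon}(r)\frac{dr}r<\infty$ for some $\epsilon\in(0,1)$, where either $s=2$, or $s=1$ and \eqref{eq:C11} holds. Then both conclusions of Theorem~\ref{thm:main}{\rm(ii)} hold.
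\item[(iii)] In the situation of {\rm(ii)}, let $\psi_i\in C^{1,\beta}_\loc(\Omega)$, and suppose that for some $\delta>0$ and every $M$,
\[
|A(x,\xi)-A(y,\xi)|\le C_M|x-y|^\delta\phi'(x,|\xi|)\quad\text{when }|\xi|\le M.
\]
Then $u\in C^{1,\alpha}_\loc(\Omega)$ whenever $\alpha\le\min\{\beta,\delta\}$ and $\alpha<\alpha_0$.
\end{itemize}
\end{thm}

\begin{rem}
Let $A=(\mathbb A(x)\xi\cdot\xi)^{(p-2)/2}\mathbb A(x)\xi$ with $\mathbb A$ bounded, symmetric and uniformly elliptic. Then \eqref{eq:S} and \eqref{eq:C11} hold with $\phi=t^p$, and $\mu_B(x,y)\lesssim|\mathbb A(x)-\mathbb A(y)|$. So (ii) applies under the condition of \cite{DK}. Part (iii) applies to $t^p+a(x)t^q$ with $0\le a\in C^{0,\delta}$ and $\frac qp\le1+\frac\delta n$, where $\mu_{B_r}\le Cr^{\delta\epsilon}$. We do not know whether $s=1$ suffices without \eqref{eq:C11}, or whether $\alpha=\alpha_0$ is attained for non-autonomous problems.
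\end{rem}

\subsection*{Inequalities for generalized Orlicz functions}
Let $G=G_a(x,\cdot)$ and $\kappa>0$. The cases $t\le\kappa t'$ and $t>\kappa t'$ give Young's inequality
\begin{equation}\label{eq:young}
\frac{G(t')}{t'}\,t\le\kappa\, G(t')+\max\{\kappa^{1-\hat p},\kappa^{1-\hat q}\}\,G(t).
\end{equation}
By the next lemma, parts (i) and (ii) of Theorem~\ref{thm:main} follow from Theorem~\ref{thm:mean}.

\begin{lem}\label{lem:wva}
Let $A=\partial\phi$ and assume {\rm(wVA1)}, or {\rm(VA1)} if $\epsilon=0$. If $B=B_r$ is small, $x,y\in B$ and $\phi_B^-(|\xi|+t)\le|B|^{\epsilon-1}$, then
\begin{equation}\label{eq:wva}
|A(x,\xi)-A(y,\xi)|\,t\lesssim G_{|\xi|}(x,t)+\omega_\epsilon(r)\big(\phi(x,|\xi|+t)+1\big).
\end{equation}
In particular $\mu_B\lesssim\sqrt{\omega_\epsilon(r)}$.
\end{lem}

\begin{proof}
We may assume $\omega:=\omega_\epsilon(r)>0$. If $\phi_B^-(t)<\omega$, choose $t_1>t$ with $\phi_B^-(t_1)=\omega$; then $\phi_B^+(t)\le\phi_B^+(t_1)\le3\omega$. Thus $\phi_B^+-\phi_B^-\le3\omega(\phi_B^-+1)$ wherever $\phi_B^-\le|B|^{\epsilon-1}$. For a unit vector $e$, convexity and \eqref{eq:S} give
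\begin{align*}
A(y,\xi)\cdot te&\le\phi(y,|\xi+te|)-\phi(y,|\xi|),\\
A(x,\xi)\cdot te&\ge\phi(x,|\xi+te|)-\phi(x,|\xi|)-\Lambda G_{|\xi|}(x,t).
\end{align*}
Subtracting yields \eqref{eq:wva}. For the last claim take $t=\sqrt\omega\,|\xi|$.
\end{proof}

\subsection*{Estimates for unconstrained solutions}
By \eqref{eq:S}, $A$-harmonic functions are quasiminimizers of the $\phi$-energy. We therefore have the supremum and infimum estimates of \cite[Sections~5 and~6]{HHL}, which are recalled in \cite[Section~2]{KL}, and the higher integrability of \cite[Theorem~1.1]{HHK}. We use their standard consequences in the following form.

\begin{prop}\label{prop:A1}
There is a structural $\gamma\in(0,1)$ with the following property. Let $h$ be $A$-harmonic in a small ball $B_r$, with $\int_{B_r}\phi(x,|\nabla h|)\,dx\le1$. Then $h$ is continuous and, for $\rho\le r/2$ and $c\in\R$,
\begin{gather}
\osc_{B_\rho}h\lesssim\Big(\frac\rho r\Big)^\gamma\bigg(\fint_{B_r}|h-c|\,dx+r\bigg),\label{eq:osc}\\
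\int_{B_\rho}\big(\phi(x,|\nabla h|)+1\big)\,dx\lesssim\Big(\frac\rho r\Big)^\gamma\int_{B_r}\big(\phi(x,|\nabla h|)+1\big)\,dx.\label{eq:morrey}
\end{gather}
If $h\ge0$, then $\sup_{B_{r/2}}h\lesssim\inf_{B_{r/2}}h+r$.
\end{prop}

For frozen fields we need Lieberman's estimates \cite{Lie} after subtraction of an affine function; compare \cite[Theorem~4.1]{Ant}.

\begin{prop}\label{prop:auto}
Estimate \eqref{eq:alpha0} holds with some $\alpha_0$ and $c$ depending only on $n,p,q,\Lambda$. If $h$ is $\bar A$-harmonic in $B_r$ and $\ell\le h$ is affine, then $\sup_{B_{r/2}}(h-\ell)\lesssim\inf_{B_{r/2}}(h-\ell)$.
\end{prop}

\begin{proof}
Scale to $r=1$ and put $\xi=\nabla\ell$, $f=h-\ell$. Then $\dv(\bar A(\xi+\nabla f)-\bar A(\xi))=0$. This equation has Orlicz growth $G_{|\xi|}(y,\cdot)$ with constants independent of $\xi$. Hence \cite[Theorem~1.2 and Corollary~1.4]{Lie} give Harnack's inequality for $f\ge0$ and, in general, $S:=\sup_{B_{7/8}}|f|\lesssim\fint_{B_1}|f|$.

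By \cite[Lemma~5.1]{Lie} and Caccioppoli's inequality, there is $\alpha_1>0$ such that
\[
\|\nabla h\|_{C^{0,\alpha_1}(B_{3/4})}\lesssim\osc_{B_{7/8}}h\lesssim|\xi|+S .
\]
(That lemma concerns differentiable fields. Averaging $Q^T\bar A(Q\,\cdot)$ smoothly over matrices $Q$ near the identity gives fields that are smooth off the origin and satisfy \eqref{eq:S} uniformly. The corresponding solutions converge by monotonicity.)

This proves \eqref{eq:alpha0} if $S\ge\kappa|\xi|$. If $S<\kappa|\xi|$ and $\kappa$ is a small structural constant, interpolation gives $|\nabla f|\le|\xi|/2$ in $B_{3/4}$. By \eqref{eq:S}, $f$ and its difference quotients then solve linear equations with structural ellipticity ratio. The De Giorgi--Nash theorem and Caccioppoli's inequality yield $[\nabla f]_{C^{0,\alpha_2}(B_{1/2})}\lesssim\|\nabla f\|_{L^2(B_{2/3})}\lesssim S$. Take $\alpha_0=\min\{\alpha_1,\alpha_2\}$. For the $p$-Laplacian the linear equations have H\"older coefficients, and Schauder theory allows $\alpha_2=1$.
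\end{proof}

\section{H\"older continuity}

In this section and the next, $u$ is a local solution and $A$ is as in Theorem~\ref{thm:mean}. All balls lie in a fixed compact subset of $\Omega$ and are small enough for the energy bound of Proposition~\ref{prop:A1} to hold wherever it is used. Constants $C$ may depend on $u$, the data and the compact set, but not on the ball.

\subsection{Comparison functions}

\begin{lem}\label{lem:comp}
Let $v$ and $w$ be solutions in $B$ for the same field, with obstacles $(\psi_1,\psi_2)$ and $(\chi_1,\chi_2)$, respectively. Let $c\in\R$. If $\psi_1\le w+c$, $v-c\le\chi_2$ and $(v-w-c)_+\in W_0^{1,1}(B)$, then $v\le w+c$.
\end{lem}

\begin{proof}
Use the competitors $\min\{v,w+c\}$ for $v$ and $\max\{w,v-c\}$ for $w$, and add the two inequalities. Strict monotonicity gives $\nabla(v-w-c)_+=0$.
\end{proof}

\begin{lem}\label{lem:contact0}
The solution $u$ is continuous, and it is $A$-harmonic outside the contact set $\Gamma:=\{u=\psi_1\}\cup\{u=\psi_2\}$. For $z\in\Gamma$,
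\[
\osc_{B_r(z)}u\lesssim\max_i\osc_{B_{2r}(z)}\psi_i+r.
\]
\end{lem}

\begin{proof}
Let $B=B_{2r}(z)$ with $z$ arbitrary, and let $o:=\max_i\osc_B\psi_i$. Let $h\in u+W_0^{1,\phi}(B)$ be the solution without obstacles. Its energy is at most a structural multiple of that of $u$. Comparison with constants gives $\inf_B\psi_1\le h\le\sup_B\psi_2$. Thus $\psi_1-o\le h\le\psi_2+o$, and Lemma~\ref{lem:comp} yields $|u-h|\le o$. Since $h$ is continuous and $o\to0$ as $r\to0$, $u$ has a continuous representative.

If $u(z)=\psi_1(z)$, then $h-\inf_B\psi_1$ is non-negative, and it is at most $2o$ at $z$. The estimate follows from Harnack's inequality. The upper obstacle is treated symmetrically.

Finally, an obstacle that $u$ does not touch in a closed ball can be discarded there. Indeed, if $w-u$ is bounded, then $u+t(w-u)$ respects this obstacle for small $t>0$. General competitors $w$ are handled by truncating $w-u$.
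\end{proof}

If the obstacles are $C^1$, we let $\sigma$ be a non-decreasing modulus of continuity for their gradients. The next lemma is used at every level of regularity.

\begin{lem}\label{lem:freeze}
Let $\bar A$ be a frozen field and $B=B_{r/4}$. Let $g$ be Lipschitz with $|\nabla g-\xi|\le M$ in $B$, where $\xi\in\R^n$ and $M>0$. Assume one of the following.
\begin{itemize}
\item[(I)] $u$ is $A$-harmonic in $B_r$. In this case put $\Delta:=\sup_B|u-g|$.
\item[(II)] $g=u$, and $\psi_i\in C^1$ with $|\nabla\psi_i-\xi|\le M$ in $B$. In this case put $\Delta:=r\sigma(r)$.
\end{itemize}
Then there are a function $v$ with $|\nabla v-\xi|\le5M$ in $B$, a function $T\ge0$ with $\phi(\cdot,T)\in L^1(B)$, and an $\bar A$-harmonic function $h$ in $B_{r/8}$ such that
\begin{gather}
\fint_{B_{r/8}}|u-h|\,dx\lesssim\Delta+r\fint_BT\,dx,\label{eq:uh}\\
\fint_BG_{|\nabla v|}(x,T)\,dx\lesssim\fint_BbT\,dx,\qquad b:=|\bar A(\nabla v)-A(x,\nabla v)|.\label{eq:F}
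\end{gather}
In case {\rm(II)} we also have $\psi_1-\Delta\le h\le\psi_2+\Delta$.
\end{lem}

\begin{proof}
In case (I), replace $\psi_i$ by $(-1)^i\infty$ and $\sigma$ by $0$. Put $\ell(x):=\xi\cdot x$, $d:=\dist(\cdot,\partial B)$ and
\[
\chi_1:=\max\{\psi_1,g-4Md\},\qquad\chi_2:=\min\{\psi_2,g+4Md\}.
\]
Then $\chi_1\le g\le\chi_2$ with equality on $\partial B$, and $\chi_i-\ell$ is $5M$-Lipschitz. Let $w$ and $v$ be the solutions in $B$ with obstacles $\chi_1,\chi_2$ for the fields $A$ and $\bar A$, respectively. Put $T:=|\nabla w-\nabla v|$. In case (II), $w=u$. In case (I), Lemma~\ref{lem:comp} gives $|u-w|\le\Delta$.

\emph{The gradient bound.} Extend $\chi_i-\ell$ and $v-\ell$ to $\R^n$ by composition with the nearest point projection onto $\overline B$. The extended obstacles agree outside $B$, so $v$ is a solution in every ball. As $\bar A$ is autonomous, $v(\cdot+z)$ is a solution for the translated obstacles. Lemma~\ref{lem:comp} in a large ball gives $v(\cdot+z)\le v+\xi\cdot z+5M|z|$ for all $z$. Hence $|\nabla v-\xi|\le5M$.

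\emph{Proof of \eqref{eq:F}.} The Lipschitz function $v$ is a competitor for $w$. Conversely, truncating smooth approximations shows that $w$ is a $W^{1,1}$-limit of Lipschitz functions between $\chi_1$ and $\chi_2$. Since $\bar A(\nabla v)$ is bounded, we may test the inequality for $v$ with $w$. Adding the two inequalities gives
\[
\int_B(A(x,\nabla w)-A(x,\nabla v))\cdot\nabla(w-v)\,dx\le\int_B(\bar A(\nabla v)-A(x,\nabla v))\cdot\nabla(w-v)\,dx,
\]
and \eqref{eq:F} follows from \eqref{eq:S}.

\emph{The function $h$.} Let $h$ be the $\bar A$-harmonic function in $B_{r/8}$ with boundary values $v$. By comparison with affine functions, first $v-\ell$ and then $h-\ell$ lie between $\inf_B(g-\ell)$ and $\sup_B(g-\ell)$. Thus $|h-g|\le Mr/2\le4Md$ in $B_{r/8}$. In this ball $\psi_i$ differs from an affine function by at most $r\sigma(r)/2$, so comparison also gives $\psi_1-r\sigma(r)\le h\le\psi_2+r\sigma(r)$. Consequently $\chi_1-r\sigma(r)\le h\le\chi_2+r\sigma(r)$, and $|v-h|\le r\sigma(r)$ by Lemma~\ref{lem:comp}. Poincar\'e's inequality for $w-v$ now gives \eqref{eq:uh}.
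\end{proof}

\subsection{Comparison estimates}
Given $B_r$, $\epsilon$ and $s$, we always freeze at a point $y\in B_r$ where $\fint_{B_r}\mu_{B_r}(x,y)^s\,dx$ does not exceed its average over $y$. We write $\mu:=\mu_{B_r}(\cdot,y)$. In this section $s=1$. Put $\gamma_1:=(p-1)/(p\hat q)$.

\begin{lem}\label{lem:T}
In Lemma~\ref{lem:freeze}, suppose that $|\nabla v|\le\lambda$ and $\phi(x,\lambda)\approx\bar\phi(\lambda)$ in $B$.
\begin{itemize}
\item[(a)] If $\fint_BG_{|\nabla v|}(x,T)\,dx\lesssim\vartheta\bar\phi(\lambda)$ with $\vartheta\lesssim1$, then $\fint_BT\lesssim\vartheta^{1/\hat q}\lambda$.
\item[(b)] If $b\le\nu\bar\phi(\lambda)/\lambda$ for a function $\nu\lesssim1$, then $\fint_BT\lesssim(\fint_B\nu)^{1/\hat q}\lambda$. If also $|\nabla v|\approx\lambda$, then $\fint_BT\lesssim(\fint_B\nu^2)^{1/2}\lambda$.
\item[(c)] If $\lambda\ge1$ is admissible for $B_r$, then $\fint_BT\lesssim(\fint_{B_r}\mu)^{\gamma_1}\lambda$.
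\end{itemize}
The constants depend on those in the hypotheses.
\end{lem}

\begin{proof}
For $a\le\lambda$ we have $G_a(x,\lambda)\ge\phi(x,\lambda)/4$. Hence
\begin{equation}\label{eq:low}
\frac{G_a(x,t)}t\gtrsim\min\{\kappa^{\hat p-1},\kappa^{\hat q-1}\}\frac{\bar\phi(\lambda)}\lambda\qquad\text{for }t\ge\kappa\lambda .
\end{equation}
For $\kappa\lesssim1$ this gives $T\lesssim\kappa\lambda+\kappa^{1-\hat q}\lambda\,G_{|\nabla v|}(x,T)/\bar\phi(\lambda)$, and (a) follows with $\kappa=\vartheta^{1/\hat q}$. If $a\approx\lambda$, then $G_a(x,\kappa\lambda)\approx\kappa^2\bar\phi(\lambda)$ for $\kappa\le1$. So when $|\nabla v|\approx\lambda$, we may replace $\hat q$ by $2$ in \eqref{eq:low} and in (a).

For (b), let $K$ be a large constant. By \eqref{eq:low}, the contribution of $\{T\ge K\lambda\}$ to the right-hand side of \eqref{eq:F} can be absorbed on the left. Elsewhere $bT\le K\nu\bar\phi(\lambda)$, and we apply (a). If $|\nabla v|\approx\lambda$, we can absorb the contribution of $\{T\ge K\nu\lambda\}$, and elsewhere $bT\le K\nu^2\bar\phi(\lambda)$.

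For (c), put $t:=|\nabla v|/\lambda$. The definition of $\mu$ and the growth of $A$ give
\[
b\lambda/\bar\phi(\lambda)\lesssim\min\{\mu/t,\,t^{p-1}\}\le\mu^{(p-1)/p}.
\]
Now use (b) and Jensen's inequality.
\end{proof}

We measure the distance from $u$ to the affine functions by
\[
E(x,r):=\min_{\ell\text{ affine}}\frac1r\fint_{B_r(x)}|u-\ell| .
\]
Let $\ell_{x,r}$ be a minimizer and $\xi_{x,r}:=\nabla\ell_{x,r}$. If $B_\rho(z)\subset B_r(x)$ and $\ell$ is affine, the equivalence of norms on affine functions gives
\begin{equation}\label{eq:aff}
E(z,\rho)+|\xi_{z,\rho}-\nabla\ell|+\frac{|\ell_{z,\rho}(z)-\ell(z)|}\rho\lesssim\Big(\frac r\rho\Big)^{n+1}\frac1r\fint_{B_r(x)}|u-\ell| .
\end{equation}
By Poincar\'e's inequality, $\xi_{x,r}\to\nabla u(x)$ as $r\to0$ at Lebesgue points of $\nabla u$.

Let $h$ be $\bar A$-harmonic in $B_{r/8}(x)$, or let it solve a linear equation there with constant coefficients and structural ellipticity ratio. We compare $u$ with the tangent plane of $h$ at $x$ and use \eqref{eq:alpha0} with $\ell=\ell_{x,r}$. This gives, with a structural $C_0$,
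\begin{equation}\label{eq:exc}
E(x,tr)\le C_0t^{\alpha_0}E(x,r)+\frac{C_0}{t^{n+1}r}\fint_{B_{r/8}(x)}|u-h|,\qquad0<t\le\tfrac1{16}.
\end{equation}
Fix $\tau\le\frac1{16}$ with $C_0\tau^{\alpha_0}\le\frac12$. By \eqref{eq:aff}, $|\xi_{x,\tau r}-\xi_{x,r}|\le C_1E(x,r)$ with a structural $C_1\ge1$. Define
\[
\lambda(x,r):=1+|\xi_{x,r}|+2C_1E(x,r)\approx1+\min_{c\in\R}\frac1r\fint_{B_r(x)}|u-c| .
\]
The weight $2C_1$ is chosen so that
\begin{equation}\label{eq:lyap}
E(x,\tau r)\le\tfrac12E(x,r)+\vartheta\lambda(x,r)\quad\Longrightarrow\quad\lambda(x,\tau r)\le(1+2C_1\vartheta)\lambda(x,r).
\end{equation}

\begin{lem}\label{lem:step}
There is a structural $K$ with the following property. If $u$ is $A$-harmonic in $B_r(x)$, $0<\theta\le\frac14$, and $K\lambda(x,r)/\theta$ is admissible for $B_r(x)$, then
\[
E(x,\tau r)\le\tfrac12E(x,r)+K\bigg[\theta^\gamma+\frac1\theta\bigg(\fint_{B_r(x)}\mu\bigg)^{\gamma_1}\bigg]\lambda(x,r).
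\]
\end{lem}

\begin{proof}
For $z\in B_{r/4}(x)$, estimate \eqref{eq:osc} in $B_{r/2}(z)$ gives $\osc_{B_{\theta r}(z)}u\lesssim\theta^\gamma r\lambda(x,r)$. Let $g$ be the mollification of $u$ at scale $\theta r$. Then $|u-g|\lesssim\theta^\gamma r\lambda(x,r)$ and $|\nabla g|\lesssim\lambda(x,r)/\theta$ in $B_{r/4}(x)$. Combine Lemma~\ref{lem:freeze}(I) for $\xi=0$ with Lemma~\ref{lem:T}(c) and \eqref{eq:exc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}{\rm(i)}]
Fix $\epsilon$, to be specified below, and put
\[
\mathcal E(r):=\int_{B_r(x)}\big(\phi(\cdot,|\nabla u|)+1\big).
\]
Poincar\'e's and Jensen's inequalities give $\phi^-_{B_r}(\lambda(x,r))\lesssim\mathcal E(r)/|B_r|$. In Lemma~\ref{lem:step}, choose first $\theta$ and then an upper bound $R$ for $r$ small. With \eqref{eq:lyap} we find $c_1>0$ such that
\begin{equation}\label{eq:hol}
\lambda(x,\tau r)\le\tau^{\beta-1}\lambda(x,r)\quad\text{if }r\le d:=\min\{\dist(x,\Gamma),R\}\text{ and }\mathcal E(r)\le c_1r^{n\epsilon}.
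\end{equation}
Here $c_1$ does not depend on $R$. Lemma~\ref{lem:contact0}, or the local boundedness of $u$ if $d=R$, gives
\begin{equation}\label{eq:far}
\osc_{B_r(x)}u\le Cr^\beta\quad\text{for }d\le r\le R .
\end{equation}
Suppose $d>0$. We find $\alpha\le\beta$ and $d'\le d$ such that $d^\beta\le C(d')^\alpha$ and $\mathcal E(r)\le c_1r^{n\epsilon}$ for all $r\le d'$. Below, $c>0$ is small and independent of $x$.
\begin{itemize}
\item If $\varrho_{1,0}(r)\to0$, take $\epsilon=0$ and $R$ so small that $\mathcal E(R)\le c_1$. Then $d'=d$ and $\alpha=\beta$ work.
\item If $m:=n-q(1-\beta)>0$, take $2n\epsilon=\min\{\gamma,m\}$. Caccioppoli's inequality and \eqref{eq:far} give $\mathcal E(d/2)\le Cd^m$. By \eqref{eq:morrey}, $\mathcal E(r)\le Cr^{2n\epsilon}$ for $r\le d/4$. Then $d'=cd$ and $\alpha=\beta$ work.
\item In general, take any $\epsilon\in(0,\gamma/n)$. By \eqref{eq:morrey}, $\mathcal E(r)\le C(r/d)^\gamma$. Then $d'=cd^{\gamma/(\gamma-n\epsilon)}$ and $\alpha=\beta(1-n\epsilon/\gamma)$ work.
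\end{itemize}
For $d'\le r\le d$ we have $r\lambda(x,r)\le Cd^\beta\le Cr^\alpha$ by \eqref{eq:far}. For $r<d'$, iteration of \eqref{eq:hol} gives $r\lambda(x,r)\le C(r/d')^\beta(d')^\alpha\le Cr^\alpha$. Together with \eqref{eq:far}, this shows $r\lambda(x,r)\le Cr^\alpha$ for all $x$ and all $r\le R$. Campanato's theorem gives $u\in C^{0,\alpha}_\loc(\Omega)$.
\end{proof}

\section{Higher regularity of the solution}

We now assume the hypotheses of Theorem~\ref{thm:mean}(ii), with locally Lipschitz obstacles. From here on, admissibility and $\mu$ refer to a fixed $\epsilon'\in(\epsilon,1)$. Choose $\eta\in(0,1)$ with $3\eta q<n(1-\epsilon')$. Then all $t\le r^{-3\eta}$ are admissible for small balls $B_r$, while part (i) gives $\lambda(x,r)\le Cr^{-\eta}$. Since $\varrho_{s,\epsilon}$ need not be monotone, we replace it by
\[
\varrho(r):=r^\eta+\int_0^{2r}\Big(\frac tr\Big)^{1/2}\varrho_{s,\epsilon}(t)\,\frac{dt}t .
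\]
The function $r^{1/2}\varrho(r)$ is non-decreasing, and $\int_0\varrho(r)\frac{dr}r<\infty$ by Fubini's theorem. Hence $\sum_{j\ge0}\varrho(\tau^jr)\to0$ as $r\to0$. For small $r$ and $r\le t\le2r$, numbers that are $\epsilon'$-admissible for $B_r$ are $\epsilon$-admissible for $B_t$. Therefore $(\fint_{B_r}\mu^s)^{1/s}\lesssim\varrho(r)$.

\subsection{Estimates away from the contact set}
Let $u$ be $A$-harmonic in $B_r(x)$, with $r$ small. Lemma~\ref{lem:step} with $\theta=\varrho(r)^{\gamma_1/2}\ge r^\eta$ gives
\begin{equation}\label{eq:rough}
E(x,\tau r)\le\tfrac12E(x,r)+C\varrho(r)^{\gamma_2}\lambda(x,r),\qquad\gamma_2:=\gamma\gamma_1/2 .
\end{equation}
This error need not be summable over the scales. We improve it when the slope dominates the excess.

\begin{lem}\label{lem:nondeg}
For every $N\ge1$ there are $\kappa_N,r_N,C_N>0$ with the following property. If $u$ is $A$-harmonic in $B_r(x_0)$, $r\le r_N$, $|\xi_{x_0,r}|\ge1/N$ and $E(x_0,r)\le\kappa_N|\xi_{x_0,r}|$, then
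\[
E(x_0,\tau r)\le\tfrac34E(x_0,r)+C_N\varrho(r)|\xi_{x_0,r}| .
\]
\end{lem}

\begin{proof}
Write $\xi=\xi_{x_0,r}$ and $E=E(x_0,r)$. In this proof the implicit constants may depend on $N$. Thus $\lambda(x_0,r)\approx|\xi|$, the number $2|\xi|$ is admissible, and $\phi(x,|\xi|)\approx\bar\phi(|\xi|)\gtrsim1$ in $B_r$. Moreover,
\begin{equation}\label{eq:nd}
|A(x,\xi')-\bar A(\xi')|\lesssim\mu(x)\,\bar\phi(|\xi|)/|\xi|\quad\text{for }|\xi'-\xi|\le\tfrac12|\xi| .
\end{equation}

\emph{The case $s=2$.} Choose $k$ with $\tau^{k+1}<\varrho(r)\le\tau^k$. Let $z\in B_{r/4}$ and $\rho_j:=\tau^jr/2$ for $0\le j\le k$. Then $\varrho(\rho_j)\le(2\varrho(r))^{1/2}$, and $k\varrho(r)^{\gamma_2/2}\to0$ as $r\to0$. So \eqref{eq:rough} and \eqref{eq:lyap} give $\lambda(z,\rho_j)\lesssim\lambda(z,\rho_0)\lesssim|\xi|$ for small $r$. Summing \eqref{eq:rough} and using \eqref{eq:aff}, we obtain
\[
|\xi_{z,\rho_k}-\xi|+E(z,\rho_k)\lesssim E+\sum_{j=0}^kE(z,\rho_j)\lesssim\big(\kappa_N+k\varrho(r)^{\gamma_2/2}\big)|\xi| .
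\]
Let $g$ be the mollification of $u$ at scale $\rho_k/2$. Since $|\nabla g(z)-\xi_{z,\rho_k}|\lesssim E(z,\rho_k)$, we have $|\nabla g-\xi|\le|\xi|/10$ in $B_{r/4}$ if $\kappa_N$ and $r_N$ are small. By \eqref{eq:osc},
\[
|u(z)-g(z)|\lesssim\rho_k\lambda(z,\rho_k)\lesssim r\varrho(r)|\xi| .
\]
The function $v$ from Lemma~\ref{lem:freeze}(I) now satisfies $|\nabla v-\xi|\le|\xi|/2$. By \eqref{eq:nd} and Lemma~\ref{lem:T}(b) with $\lambda=2|\xi|$, we get $\fint T\lesssim\varrho(r)|\xi|$. The claim follows from \eqref{eq:uh} and \eqref{eq:exc}.

\emph{The case $s=1$.} We linearize. The error is quadratic, and $\mu^2\lesssim\mu$. Put $f:=u-\ell_{x_0,r}$, $G:=G_{|\xi|}$ and $S:=\sup_{B_{r/4}}|f|/(r|\xi|)$. Averaging over balls of radius $\theta r$ and using \eqref{eq:osc} gives $S\lesssim\theta^\gamma+\theta^{-n}\kappa_N$ for every $\theta\le\frac14$. So $S$ is as small as we wish when $\kappa_N$ is small.

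Let $\zeta$ be a cut-off function between $B_{r/8}$ and $B_{r/4}$. Since $u$ is $A$-harmonic and $\bar A(\xi)$ is constant,
\[
\int(A(x,\nabla u)-A(x,\xi))\cdot\nabla(\zeta^{\hat q}f)\,dx=\int(\bar A(\xi)-A(x,\xi))\cdot\nabla(\zeta^{\hat q}f)\,dx .
\]
We have $G(x,t)\approx\bar\phi(|\xi|)t^2/|\xi|^2$ for $t\lesssim|\xi|$. Hence \eqref{eq:nd} gives $|\bar A(\xi)-A(x,\xi)|\lesssim G(x,\mu|\xi|)/(\mu|\xi|)$. Using \eqref{eq:S} and \eqref{eq:young} and absorbing the gradient terms, we obtain
\begin{equation}\label{eq:cacc}
\fint_{B_{r/8}}G(x,|\nabla f|)\,dx\lesssim\fint_{B_{r/4}}\Big[G\Big(x,\frac{|f|}r\Big)+G(x,\mu|\xi|)\Big]dx\lesssim\bar\phi(|\xi|)\Big(\frac{SE}{|\xi|}+\varrho(r)\Big).
\end{equation}
Define
\[
\mathbb M:=\frac{|\xi|^2}{\bar\phi(|\xi|)}D\bar A(\xi),\qquad F:=\frac{|\xi|^2}{\bar\phi(|\xi|)}\big(\bar A(\xi)+D\bar A(\xi)\nabla f-A(x,\nabla u)\big).
\]
Then $\dv(\mathbb M\nabla u)=\dv F$. By \eqref{eq:S}, the constant matrix $\mathbb M$ is bounded and elliptic, with structural constants independent of $N$. We claim that
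\[
|F|\lesssim|\xi|\Big(\mu+\frac{G(x,|\nabla f|)}{\bar\phi(|\xi|)}\Big).
\]
Where $|\nabla f|\le|\xi|/2$, this follows from \eqref{eq:C11} for $\bar A$ and from \eqref{eq:nd}. Elsewhere, each of the three terms in the bracket defining $F$ is $\lesssim\phi(x,|\nabla f|)/|\xi|\approx G(x,|\nabla f|)/|\xi|$. Thus \eqref{eq:cacc} gives $\fint_{B_{r/8}}|F|\lesssim SE+\varrho(r)|\xi|$.

Let $P$ be the convolution of $F\mathbf 1_{B_{r/8}}$ with the gradient of the fundamental solution of $\dv(\mathbb M\nabla\,\cdot\,)$. This kernel is $O(|x|^{1-n})$, so $\fint_{B_{r/8}}|P|\lesssim r\fint_{B_{r/8}}|F|$. The function $h:=u-P$ is a distributional, and hence smooth, solution of $\dv(\mathbb M\nabla h)=0$ in $B_{r/8}$. Now \eqref{eq:exc} gives
\[
E(x_0,\tau r)\le\tfrac12E+C_N(SE+\varrho(r)|\xi|).
\]
It remains to choose $\kappa_N$ so small that $C_NS\le\frac14$.
\end{proof}

\begin{lem}\label{lem:slopes}
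After decreasing $\kappa_N$ and $r_N$, the following holds. Let $u$ be $A$-harmonic in $B_r(x)$, where $r\le r_N$ and $x$ is a Lebesgue point of $\nabla u$. If $a\ge1/N$, $E(x,r)\le\kappa_Na$ and $|\xi_{x,r}|\le Na$, then $|\nabla u(x)-\xi_{x,r}|\le4a$.
\end{lem}

\begin{proof}
Put $E_j=E(x,\tau^jr)$ and $\xi_j=\xi_{x,\tau^jr}$. We show by induction that $E_k\le\kappa_Na$ and $|\xi_k-\xi_0|\le4a$. Assume this for all $j<k$. Then $\lambda(x,\tau^jr)\le C_Na$ for $j<k$, and \eqref{eq:rough} gives $E_k\le\kappa_Na$ if $r_N$ is small.

Suppose that $0\le i<l\le k$ and $|\xi_j|>a$ for all $i<j<l$. Lemma~\ref{lem:nondeg} applies to these $j$. For small $r_N$ and $\kappa_N$, summation gives
\begin{equation}\label{eq:block}
|\xi_l-\xi_i|\le C_1\sum_{j=i}^{l-1}E_j\le C_1\Big(E_i+4E_{i+1}+C_Na\sum_{j\ge0}\varrho(\tau^jr)\Big)\le6C_1\kappa_Na\le a .
\end{equation}
If $|\xi_j|>a$ for all $0<j<k$, this completes the induction step. Otherwise let $j_1$ and $j_2$ be the first and last indices in $(0,k)$ with $|\xi_j|\le a$. Then $|\xi_{j_1}-\xi_{j_2}|\le2a$, and \eqref{eq:block} gives $|\xi_0-\xi_{j_1}|\le a$ and $|\xi_{j_2}-\xi_k|\le a$.
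\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}{\rm(ii)}, Lipschitz obstacles]
Take $N=1$. Let $x$ be a Lebesgue point of $\nabla u$ and $d:=\min\{\dist(x,\Gamma),r_1\}$. By Lemma~\ref{lem:contact0}, $\lambda(x,r)\le C$ for $d\le r\le r_1$. If $d=0$, letting $r\to0$ gives $|\nabla u(x)|\le C$. If $d>0$, Lemma~\ref{lem:slopes} with $r=d$ and $a=C(1+1/\kappa_1)$ gives $|\nabla u(x)|\le5a$.
\end{proof}

\subsection{Estimates at the contact set}
From now on the obstacles are $C^1$. Since $u$ is locally Lipschitz, Lemma~\ref{lem:freeze}(II) applies in every small ball, with $\xi=0$ and a fixed $M\ge1$. By Lemma~\ref{lem:T}(c) and \eqref{eq:exc},
\begin{equation}\label{eq:e}
\fint_{B_{r/8}(x)}|u-h|\le Cre(r),\qquad E(x,tr)\le C_0t^{\alpha_0}E(x,r)+Ct^{-n-1}e(r)
\end{equation}
for $t\le\frac1{16}$, where $e(r):=\sigma(r)+\sup_{\rho\le r}\varrho(\rho)^{\gamma_1}$. Taking $t=\tau$, we see that $E(x,r)\to0$ as $r\to0$, locally uniformly in $x$.

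In the setting of Theorem~\ref{thm:main}, \eqref{eq:e} also holds with
\begin{equation}\label{eq:esharp}
e(r)=\sigma(r)+\omega_\epsilon(r)^{1/\hat q}.
\end{equation}
Indeed, as $\nabla v$ is bounded, we have $bt\le C(G_{|\nabla v|}(x,t)+\omega_\epsilon(r))$ for all $t>0$. For $t\le1$ this is \eqref{eq:wva}, and for $t>1$ it follows from $b\le C$ and $t\le CG_{|\nabla v|}(x,t)$. With $t=\kappa T$ and $\kappa\le1$ we get
\[
bT\le C\kappa^{\hat p-1}G_{|\nabla v|}(x,T)+C\kappa^{-1}\omega_\epsilon(r).
\]
For small $\kappa$ the first term is absorbed in \eqref{eq:F}, and Lemma~\ref{lem:T}(a) gives $\fint T\le C\omega_\epsilon(r)^{1/\hat q}$.

\begin{lem}\label{lem:contact1}
Let $u(z)=\psi_i(z)$ and let $\ell$ be the tangent plane of $\psi_i$ at $z$. Then, for either choice of $e$,
\[
\sup_{B_r(z)}|u-\ell|\le Cr\,e(32r).
\]
\end{lem}

\begin{proof}
By symmetry let $i=1$. The function $J(r):=r^{-1}\fint_{B_r(z)}|u-\ell|$ is bounded, since $u$ is Lipschitz. With $h$ as in \eqref{eq:e}, the function $H:=h-\ell+2r\sigma(r)$ is non-negative in $B_{r/8}(z)$. By Proposition~\ref{prop:auto}, $\sup_{B_{r/16}}H\lesssim\fint_{B_{tr/16}}H$ for all $t\le1$. Thus
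\[
J(r/16)\le C_2t\,J(tr/16)+Ct^{-n}e(r)
\]
with a structural $C_2\ge1$. Take $t=1/(2C_2)$ and iterate towards smaller radii. Since $J$ is bounded and $e$ is non-decreasing, $J(r)\le Ce(16r)$.

Let $x\in B_r(z)$. By \eqref{eq:aff}, $E(x,r)+r^{-1}|\ell_{x,r}(x)-\ell(x)|\lesssim J(2r)\le Ce(32r)$. Then \eqref{eq:e} gives $E(x,\tau^kr)\le Ce(32r)$ for all $k$. Using \eqref{eq:aff} once more,
\[
|u(x)-\ell_{x,r}(x)|\lesssim\sum_{k\ge0}\tau^kr\,E(x,\tau^kr)\le Cr\,e(32r).\qedhere
\]
\end{proof}

Consequently, if $z\in\Gamma$ is a point nearest to $x$ and $u(z)=\psi_i(z)$, then
\begin{equation}\label{eq:near}
E(x,\rho)+|\xi_{x,\rho}-\nabla\psi_i(z)|\le Ce(64\rho)\quad\text{for small }\rho\ge\dist(x,\Gamma).
\end{equation}

\subsection{Continuity of the gradient}

\begin{proof}[Proof of Theorem~\ref{thm:mean}{\rm(ii)}, $C^1$-obstacles]
Let $a>0$. The slopes $\xi_{x,\rho}$ are bounded, so we can choose $N\ge1$ with $Na\ge1+\sup|\xi_{x,\rho}|$. Choose $r\le r_N$ so small that $E(x,\rho)\le\min\{\kappa_N,1\}a$ for $\rho\le2r$, and that the right-hand side of \eqref{eq:near} is at most $a$ for $\rho\le r$.

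We claim that $|\nabla u(x)-\xi_{x,r}|\le6a$ at Lebesgue points. Put $d=\dist(x,\Gamma)$. If $d\ge r$, use Lemma~\ref{lem:slopes}. If $0<d<r$, that lemma gives $|\nabla u(x)-\xi_{x,d}|\le4a$, and \eqref{eq:near} gives $|\xi_{x,d}-\xi_{x,r}|\le2a$. If $d=0$, then \eqref{eq:near} alone suffices.

By \eqref{eq:aff}, $|\xi_{x,r}-\xi_{x',r}|\lesssim E(x,2r)\le a$ when $|x-x'|\le r$. Hence $\nabla u$ is locally uniformly continuous on a set of full measure, and $u\in C^1(\Omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(iii)}]
By \eqref{eq:esharp}, $e(r)\le Cr^{\beta_*}$. The growth estimate at contact points follows from Lemma~\ref{lem:contact1}. If $\alpha\le\beta_*$ and $\alpha<\alpha_0$, choose $t$ with $C_0t^{\alpha_0}\le\frac12t^\alpha$. Iteration of \eqref{eq:e} gives $E(x,r)\le Cr^\alpha$, and $u\in C^{1,\alpha}_\loc(\Omega)$ by Campanato's theorem.

If $\phi$ is independent of $x$, we may take $\omega_\epsilon=0$, so $e(r)\le Cr^\beta$. Let $d=\min\{\dist(x,\Gamma),R\}$ with $R$ small. By \eqref{eq:near}, $E(x,r)\le Cr^\beta$ for $d\le r\le R$. For $r<d$, estimate \eqref{eq:alpha0} applies to $u$ itself and gives $E(x,r)\le C(r/d)^{\alpha_0}d^\beta$. In both cases $E(x,r)\le Cr^{\min\{\beta,\alpha_0\}}$.
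\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}{\rm(iii)}]
Suppose that $u\in C^{1,\alpha'}_\loc(\Omega)$ with $0\le\alpha'<\alpha$. For $\alpha'=0$ this means $u\in C^1$, which we know. In $B_r(x)$, discard any obstacle that $u$ does not touch. Each remaining obstacle has the same gradient as $u$ at some point of the ball. So Lemma~\ref{lem:freeze}(II) applies with $\xi=\nabla u(x)$ and $M=Cr^{\alpha'}$.

The hypothesis implies that $\phi(\cdot,t)$ and $\bar\phi(t)$ are comparable for bounded $t$. Thus Lemma~\ref{lem:T}(b) applies with $\nu=Cr^\delta$. If $|\xi|\ge10M$, then $|\nabla v|\approx|\xi|$ and $\fint T\le Cr^\delta$. Otherwise $|\nabla v|\le15M$ and $\fint T\le Cr^{\alpha'+\delta/\hat q}$. Hence \eqref{eq:e} holds with $e(r)=r^{\alpha''}$, where $\alpha'':=\min\{\alpha,\alpha'+\delta/\hat q\}$. As in the previous proof, $u\in C^{1,\alpha''}_\loc(\Omega)$. After finitely many steps $\alpha''=\alpha$.
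\end{proof}

\section{Sharpness of the results}

We construct the examples in the plane; higher dimensions follow by adding dummy variables. The auxiliary notation of the preceding sections is no longer in force. Linear equations with continuous coefficients and unbounded gradients were constructed in \cite{JMV}. Here we need a radial integrand whose modulus is the \emph{square} of the modulus of the coefficient in its Euler--Lagrange equation. The corresponding loss of a square root in regularity proofs goes back to \cite{GG}.

Let $m\in(p,q)$, and fix $\zeta\in C_0^\infty(-1,1)$ with $0\le\zeta\le1=\zeta(0)$. Suppose that
\begin{equation}\label{eq:am}
\dv\big(a|\nabla u|^{m-2}\nabla u\big)=0,
\end{equation}
where $\log a$ is bounded and $s:=|\nabla u|>0$. For $\kappa>0$ define
\begin{equation}\label{eq:phiex}
\phi'(x,t):=t^{m-1}a(x)^{\zeta(\kappa^{-1}\log(t/s(x)))},\qquad P(x,t):=\phi(x,t)-\frac{t^m}m .
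\end{equation}
At a singular point of $u$ we put $P=0$. Then $\phi\approx t^m$, so (A1) holds. Also $\partial\phi(x,\nabla u)=a|\nabla u|^{m-2}\nabla u$, so $u$ is a local minimizer. Since $t\phi''/\phi'=m-1+O(|\log a|/\kappa)$, condition \eqref{eq:H} holds if $|\log a|/\kappa$ is small. The function $\partial_tP$ is supported where $|\log(t/s)|<\kappa$. Hence $P=0$ for $t\le e^{-\kappa}s$, and for bounded $\kappa$,
\begin{equation}\label{eq:P}
|P|\lesssim\kappa|\log a|\,s^m,\qquad|\nabla_xP|\lesssim\big(\kappa|\nabla\log a|+|\log a|\,|\nabla\log s|\big)s^m .
\end{equation}

Our building block is a smooth version of the neutral coated discs and ellipses from the theory of composites \cite[Chapter~7]{Mil}. Using both shapes lets us increase the gradient while the coefficient returns to $1$.

\begin{lem}\label{lem:block}
Let $m>1$. There is $\tau\in(0,\frac14)$ such that for all small $k>0$ there is a smooth solution $(U_k,a_k)$ of \eqref{eq:am} in $\R^2$ with
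\[
(U_k,a_k)=(x_1,1)\text{ outside }B_{1/2},\qquad(U_k,a_k)=(f_kx_1,1)\text{ in }B_{2\tau},
\]
where $\log f_k\approx k$ and $\|U_k-x_1\|_{C^2}+\|a_k-1\|_{C^1}\lesssim k$.
\end{lem}

\begin{proof}
Use conformal coordinates $x_1+ix_2=e^{\sigma+i\theta}$ or $x_1+ix_2=\cosh(\sigma+i\theta)$, the latter with $\sigma\ge0$. Then $x_1=X(\sigma)\cos\theta$, with $X=\exp$ or $X=\cosh$. Let $\chi$ be smooth and non-increasing, equal to $1$ for $\sigma\le1$ and to $0$ for $\sigma\ge2$. For small $k\in\R$ put
\[
Y:=Xe^{k\chi},\qquad W:=Y(\sigma)\cos\theta,\qquad c(\sigma):=\exp\int_\sigma^\infty\frac{Y''-Y}{Y'} .
\]
The integrand is supported in $[1,2]$, and $(cY')'=cY$. By conformal invariance, $\dv(c\nabla W)=0$. So $W$ solves \eqref{eq:am} with $a=c|\nabla W|^{2-m}$. For $\sigma\ge2$ we have $(W,a)=(x_1,1)$. In the core $\{\sigma<1\}$ we have $(W,a)=(e^kx_1,e^{b(k)})$, where $b$ is smooth, $b(0)=0$ and
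\[
b'(0)=\int_1^2\Big(2\chi'+\frac X{X'}\chi''\Big)d\sigma+2-m=-m-\int_1^2\Big(\frac X{X'}\Big)'\chi'\,d\sigma .
\]
Thus $b_1'(0)=-m$ for the disc, and $b_2'(0)=-m-\vartheta$ with $\vartheta>0$ for the ellipse.

Rescale the first solution so that it equals $(x_1,1)$ outside $B_{1/2}$. Into its core insert a rescaled copy of the second solution with parameter $k'$, multiplying its $W$ by $e^k$ and its $a$ by $e^{b_1(k)}$. Choose $k'$ so that $b_1(k)+b_2(k')=0$. Then $\log f_k=k+k'=\frac\vartheta{m+\vartheta}k+O(k^2)$. The norm bounds follow from the smooth dependence on $k$.
\end{proof}

Given small $k_j\ge0$, we nest the blocks, with $(U_0,a_0,f_0)=(x_1,1,1)$. Put $F_j:=\prod_{i<j}f_{k_i}$ and
\begin{equation}\label{eq:nest}
u(x):=F_j\tau^jU_{k_j}(\tau^{-j}x),\quad a(x):=a_{k_j}(\tau^{-j}x)\qquad\text{for }\tau^{j+1}\le|x|<\tau^j .
\end{equation}
This is a smooth solution of \eqref{eq:am} in $B_1\setminus\{0\}$. Near the circle $|x|=\tau^j$ it satisfies $\nabla u=(F_j,0)$ and $a=1$.

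\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(i)}]
Let $\kappa_j:=\omega(\tau^j)^{1/2}$ and $k_j:=c_0\kappa_j$ with $c_0$ small. Since $k_j\to0$, the gradient of $u$ grows more slowly than every negative power of $|x|$. Hence $u$ is bounded and \eqref{eq:am} holds weakly across the origin. Define $\phi$ by \eqref{eq:phiex} with $\kappa=\kappa_j$ in the $j$th annulus. There $|\log a|\lesssim k_j$ and $|\nabla\log a|+|\nabla\log s|\lesssim k_j\tau^{-j}$. So \eqref{eq:H} holds, and \eqref{eq:P} gives
\[
|P(x,t)|\lesssim c_0\,\omega(|x|)\,t^m,\qquad|\nabla_xP(x,t)|\lesssim c_0\frac{\omega(|x|)}{|x|}\,t^m .
\]
Use the first bound if $|x|\le2|x-y|$ and the second otherwise. As $\omega$ is concave, we get $|P(x,t)-P(y,t)|\lesssim c_0\,\omega(|x-y|)t^m$. For small $c_0$ this gives $\phi^+_{B_r}\le(1+\omega(r))\phi^-_{B_r}$ for all $t$. Finally $\sum_j\kappa_j=\infty$, so $F_j\to\infty$ and $\nabla u$ is unbounded.
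\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(ii)}]
If $\alpha>\delta/2$, use the same construction with $\omega(r)=\min\{r^\delta,1\}$. Then $F_{j+1}-F_j\ge c\,\tau^{j\delta/2}$ with $c>0$, so $u\notin C^{1,\alpha}_\loc$.

If $\alpha>\delta/q$, choose $m\in(p,q)$ with $\delta/m<\alpha$. Put $\gamma:=1+\delta/m$, $b:=(m-2)\delta/m$ and $\nu:=\sqrt{\gamma(\gamma+b)}$. Let $g$ be smooth, even and $2\pi$-periodic, with $g'<0$ in $(0,\pi)$, $g=\cos(\nu\theta)$ near $0$ and $g=-\cos(\nu(\theta-\pi))$ near $\pi$. The function $(g''+\nu^2g)/g'$ is smooth, odd and periodic. Hence
\[
c(\theta):=\exp\bigg(-\int_0^\theta\frac{g''+\nu^2g}{g'}\bigg)
\]
is periodic, and $(cg')'+\nu^2cg=0$. In polar coordinates, $u:=r^\gamma g(\theta)$ therefore solves $\dv(r^bc\nabla u)=0$. This is \eqref{eq:am} with the positive coefficient $a=c\,(\gamma^2g^2+g'^2)^{(2-m)/2}$, a smooth function of $\theta$.

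Define $\phi$ by \eqref{eq:phiex} with a constant $\kappa$ so large that \eqref{eq:H} holds. Since $s^m$ is comparable to $|x|^\delta$, \eqref{eq:P} gives $|P|\le C|x|^\delta$ and $|\nabla_xP|\le C|x|^{\delta-1}$. Hence $|\phi(x,t)-\phi(y,t)|\le C|x-y|^\delta$, which implies (VA1). But $\nabla u$ is homogeneous of degree $\delta/m<\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}{\rm(iii)}]
Take $m=2$ and a fixed small $k$, so that $f:=f_k\in(1,2)$. Choose $\beta\in(0,1)$ with $f\tau^{1-\beta}>1$, and put $q:=2/(1-\beta)$. Let $V_j$ be given by \eqref{eq:nest} with $k_i=k$ for $i<j$ and $k_i=0$ for $i\ge j$, and extend it by $x_1$ outside $B_1$. The functions $V_j$ are uniformly bounded in $L^\infty(B_3)\cap W^{1,2}(B_3)$, and $\frac12\le|\nabla V_j|\le2^{j+1}$. Moreover $[V_j]_{C^{0,\beta}(B_1)}\ge(f\tau^{1-\beta})^j\to\infty$.

For $j\ge3$ put $T_j:=2^{2^j}$, $\rho_j:=T_j^{-q/2}$ and $I_j:=[T_j/4,2^{j+2}T_j]$. Note that $\rho_j^{\beta-1}=T_j$. Choose disjoint discs $B_{3\rho_j}(y_j)$ in a compact subset of a disc $\Omega$, and $\eta\in C_0^\infty(B_3)$ with $\eta=1$ in $B_2$. With $z=(x-y_j)/\rho_j$, define in these discs
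\[
u:=\rho_j^\beta\,\eta(z)V_j(z),\qquad\psi_i:=\rho_j^\beta\big(\eta(z)z_1+(-1)^iK(2-|z|)_+\big),
\]
and put $u=\psi_i=0$ elsewhere. For large $K$ we have $\psi_1\le u\le\psi_2$, with equality outside the discs $B_{2\rho_j}(y_j)$. The obstacles belong to $C^{0,\beta}$, and $u\notin C^{0,\beta}_\loc(\Omega)$.

Let $\phi_0(0)=0$, and let $\phi_0'$ be continuous with $\phi_0'(1)=1$, proportional to $t$ on each $I_j$ and to $t^{q-1}$ on each complementary interval. Then $\phi_0(t)=t^{q+o(1)}$ as $t\to\infty$, and $\phi_0(T_j)\lesssim2^{-(q-2)j}T_j^q$. In $B_{\rho_j}(y_j)$, define $\phi'$ as in \eqref{eq:phiex}, with $\phi_0'(t)$ in place of $t^{m-1}$, with $\kappa=\log2$, and with the rescaled coefficient of $V_j$. Elsewhere put $\phi=\phi_0$. The derivative is changed only for $t\in I_j$. Hence $\phi\approx\phi_0$, and \eqref{eq:H} holds with $p=\frac32$ and this $q$ if $k$ is small. The energy of $u$ is at most $C\sum_j\rho_j^2\phi_0(T_j)<\infty$. Since $u$ is $\partial\phi$-harmonic in each $B_{2\rho_j}(y_j)$ and the obstacles coincide elsewhere, $u$ is a local minimizer of \eqref{eq:min}.

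It remains to check (wVA1). In $B_{\rho_j}(y_j)$, the gradient $\nabla_x\phi(x,t)$ vanishes for $t<T_j/4$. For larger $t$,
\[
|\nabla_x\phi(x,t)|\lesssim\tau^{-j}\rho_j^{-1}\phi_0(t)=T_j^{q/2+o(1)}\phi_0(t)\le C_\epsilon\,\phi_0(t)^{1+\frac{1+\epsilon}2}.
\]
If $\phi^-_{B_r}(t)\le|B_r|^{\epsilon-1}$, it follows that $\phi^+_{B_r}(t)\le(1+C_\epsilon r^{\epsilon^2})\phi^-_{B_r}(t)$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ALS} J. Andersson, E. Lindgren and H. Shahgholian, \emph{Optimal regularity for the obstacle problem for the $p$-Laplacian}, J. Differential Equations 259 (2015).
\bibitem{Ant} C. A. Antonini, \emph{Local and global $C^{1,\beta}$-regularity for uniformly elliptic quasilinear equations of $p$-Laplace and Orlicz-Laplace type}, arXiv:2601.07140.
\bibitem{BKM} P. Baroni, T. Kuusi and G. Mingione, \emph{Borderline gradient continuity of minima}, J. Fixed Point Theory Appl. 15 (2014).
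\bibitem{BS} H. Brezis and M. Sibony, \emph{\'Equivalence de deux in\'equations variationnelles et applications}, Arch. Ration. Mech. Anal. 41 (1971).
\bibitem{CK} L. Caffarelli and D. Kinderlehrer, \emph{Potential methods in variational inequalities}, J. Anal. Math. 37 (1980).
\bibitem{ChK} I. Chlebicka and A. Karppinen, \emph{Removable sets in elliptic equations with Musielak--Orlicz growth}, J. Math. Anal. Appl. 501 (2021).
\bibitem{Cho} H. J. Choe, \emph{A regularity theory for a general class of quasilinear elliptic partial differential equations and obstacle problems}, Arch. Ration. Mech. Anal. 114 (1991).
\bibitem{DE} L. Diening and F. Ettwein, \emph{Fractional estimates for non-differentiable elliptic systems with general growth}, Forum Math. 20 (2008).
\bibitem{DK} H. Dong and S. Kim, \emph{On $C^1$, $C^2$, and weak type-$(1,1)$ estimates for linear elliptic operators}, Comm. Partial Differential Equations 42 (2017).
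\bibitem{GG} M. Giaquinta and E. Giusti, \emph{Differentiability of minima of non-differentiable functionals}, Invent. Math. 72 (1983).
\bibitem{GGT} R. Giova, A. G. Grimaldi and A. Torricelli, \emph{Sharp Lipschitz regularity for obstacle problems}, arXiv:2612.14848.
\bibitem{HH} P. Harjulehto and P. H\"ast\"o, \emph{Orlicz Spaces and Generalized Orlicz Spaces}, Lecture Notes in Math. 2236, Springer, 2019.
\bibitem{HHK} P. Harjulehto, P. H\"ast\"o and A. Karppinen, \emph{Local higher integrability of the gradient of a quasiminimizer under generalized Orlicz growth conditions}, Nonlinear Anal. 177 (2018).
\bibitem{HHL} P. Harjulehto, P. H\"ast\"o and M. Lee, \emph{H\"older continuity of $\omega$-minimizers of functionals with generalized Orlicz growth}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 22 (2021).
\bibitem{HLO} P. H\"ast\"o, M. Lee and J. Ok, \emph{Mean oscillation conditions for nonlinear equation and regularity results}, arXiv:2504.02159.
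\bibitem{HO1} P. H\"ast\"o and J. Ok, \emph{Maximal regularity for local minimizers of non-autonomous functionals}, J. Eur. Math. Soc. 24 (2022).
\bibitem{HO2} P. H\"ast\"o and J. Ok, \emph{Regularity theory for non-autonomous partial differential equations without Uhlenbeck structure}, Arch. Ration. Mech. Anal. 245 (2022).
\bibitem{JMV} T. Jin, V. Maz'ya and J. Van Schaftingen, \emph{Pathological solutions to elliptic problems in divergence form with continuous coefficients}, C. R. Math. Acad. Sci. Paris 347 (2009).
\bibitem{KL} A. Karppinen and M. Lee, \emph{H\"older continuity of the minimizer of an obstacle problem with generalized Orlicz growth}, Int. Math. Res. Not. IMRN (2022); arXiv:2006.08244.
\bibitem{KS} D. Kinderlehrer and G. Stampacchia, \emph{An Introduction to Variational Inequalities and Their Applications}, Academic Press, 1980.
\bibitem{KM} T. Kuusi and G. Mingione, \emph{A nonlinear Stein theorem}, Calc. Var. Partial Differential Equations 51 (2014).
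\bibitem{LO} S. Lee and J. Ok, \emph{Gradient continuity for $p$-Laplacian obstacle problems under mean oscillation conditions}, arXiv:2607.07018.
\bibitem{Lie} G. M. Lieberman, \emph{The natural generalization of the natural conditions of Ladyzhenskaya and Ural'tseva for elliptic equations}, Comm. Partial Differential Equations 16 (1991).
\bibitem{MZ} J. H. Michael and W. P. Ziemer, \emph{Interior regularity for solutions to obstacle problems}, Nonlinear Anal. 10 (1986).
\bibitem{Mil} G. W. Milton, \emph{The Theory of Composites}, Cambridge University Press, 2002.
\bibitem{Ok} J. Ok, \emph{Gradient continuity for nonlinear obstacle problems}, Mediterr. J. Math. 14 (2017).
\bibitem{XZM} Q. Xiong, Z. Zhang and L. Ma, \emph{Riesz potential estimates for double obstacle problems with Orlicz growth}, arXiv:2405.19621.
\end{thebibliography}

\end{document}
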